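\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\gt}{\gamma_{\mathrm t}}
\newcommand{\gp}{\gamma_{\mathrm{pr}}}

\title{Queens in pairs: four sevenths suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
How many queens are needed to attack every square of an \(n\times n\) chessboard, the occupied squares included? This number is the total domination number of the queens graph, and the question goes back to Ahrens. The answer was known to lie between \(4(n-1)/7\) and \(2n/3+O(1)\). We prove that it is \(4n/7+O(1)\). The same formula holds for the paired domination number. The construction is explicit and can be checked by hand.
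\end{abstract}

\section*{Introduction}

The queens domination problem, studied by de Jaenisch \cite{Jaenisch} in 1862, asks for the least number \(\gamma(Q_n)\) of queens that occupy or attack all squares of an \(n\times n\) board. In the total domination problem, occupying a square is not enough: each queen must herself be attacked by another one. This version goes back at least to Ahrens \cite{Ahrens} in 1910; see \cite{Burchett2016} for its history. We write \(\gt(Q_n)\) for the corresponding minimum.

Much is known about the first problem. The bound \(\gamma(Q_n)\ge(n-1)/2\) is due to Spencer (see \cite{Cockayne}) and to Raghavan and Venkatesan \cite{RV}. Welch's construction with \(2n/3+O(1)\) queens (see \cite{Cockayne}) was improved several times, for example to \(69n/133+O(1)\) by \"Osterg\aa rd and Weakley \cite{OW}. Kong \cite{Kong} recently showed that orthodox dominating sets, a standard source of such constructions, cannot have size \(n/2+o(n)\), and the preprint \cite{Asymptotic} determines the limit of \(\gamma(Q_n)/n\).

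For total domination, the leading constant has remained unknown. The work of Amirabadi, Burchett and Hedetniemi (see \cite{Burchett2006,Burchett2016}) gives
\[
\frac{4(n-1)}7\le\gt(Q_n)\le\frac{2n}3+O(1).
\]
Both bounds also follow from the results of Venkatesan and Venkatesan \cite{VV} on dominating sets with few connected components. To our knowledge, improvements of the upper bound have concerned only the additive constant. The coefficient \(2/3\) is correct if all the queens are required to form one connected component \cite{VV}.

This note closes the gap by proving
\[
\gt(Q_n)=\frac{4n}7+O(1).
\]
We do not determine the bounded error term.

To meet the lower bound, almost all queens must come in pairs, each pair must occupy seven lines, and almost no line may be wasted. We place the queens in the middle of the board, so that they occupy the central \(3n/7\) rows, the central \(3n/7\) columns, and the central \(4n/7\) diagonals of each direction. This layout is in the spirit of the centrally strong sets of Boz\'oki, G\'al, Marosi and Weakley \cite{BGMW}, who also discuss quadruples of queens related by quarter turns. As in classical solutions of the \(n\)-queens problem (see \cite{BS}), our queens lie along arithmetic progressions in the directions of a knight's move. We show that making these progressions interlock is a finite problem about residues modulo \(12\), and then we solve that problem.

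\section{The problem and the main theorem}

A \emph{line} of the board is a row, a column, or a diagonal of either direction. The queens graph \(Q_n\) has the squares of the \(n\times n\) board as vertices, two distinct squares being adjacent if they lie on a common line. A set \(D\) of squares is \emph{dominating} if every square lies on a line that meets \(D\), and \emph{totally dominating} if every square has a neighbor in \(D\). It is \emph{paired dominating} if it is dominating and can be partitioned into pairs of adjacent squares. For \(n\ge2\), let \(\gt(Q_n)\) and \(\gp(Q_n)\) be the least sizes of sets of the last two kinds. Every paired dominating set is totally dominating.

\begin{theorem}\label{thm:main}
There is an absolute constant \(K\) such that, for every \(n\ge2\),
\[
\frac{4(n-1)}7\le\gt(Q_n)\le\gp(Q_n)\le\frac{4n}7+K.
\]
\end{theorem}

Only the last inequality is new. The first comes from the following bound \cite[Result~3]{VV}. For completeness we include a proof by the usual perimeter count; compare \cite{RV,KD}.

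\begin{proposition}\label{prop:lower}
If a dominating set of \(Q_n\) has \(k\) squares and induces a graph with \(\kappa\) components, then \(3k+\kappa\ge2n-2\).
\end{proposition}

\begin{proof}
Suppose that the set occupies \(r\) rows, \(c\) columns and \(d\) diagonals. Each component can be ordered so that every queen but the first shares a line with an earlier one. Hence \(r+c+d\le3k+\kappa\).

If \(r\ge n-1\) or \(c\ge n-1\), then \(k\ge n-1\) and we are done. Otherwise, consider the squares whose row and column are both empty. Exactly \(2(n-r)+2(n-c)-4\) of them lie on the boundary of their bounding rectangle. Each lies on an occupied diagonal, and a diagonal meets this boundary at most twice. Thus \(r+c+d\ge2n-2\).
\end{proof}

A totally dominating set has \(\kappa\le k/2\), so \(k\ge4(n-1)/7\).

\section{Exact schemes}

We identify squares with the points \((x,y)\in\Z^2\) having both coordinates odd. Rows and columns are then labelled by the odd values of \(y\) and \(x\), and diagonals by the even values of \(x\pm y\).

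\begin{definition}
A \emph{strand} consists of
\begin{itemize}
\item a bounded open interval \(I\subset(0,\infty)\) and an affine function \(h\) of slope \(-2\) or \(-1/2\), such that on \(I\) the function \(h\) is positive and \(u-h(u)\) has a constant sign \(\sigma\in\{\pm1\}\);
\item an odd residue \(a\) modulo \(12\);
\item two \emph{marks} \((b,\eps)\), each made of an odd residue \(b\) modulo \(12\) and a sign \(\eps\in\{\pm1\}\).
\end{itemize}
\end{definition}

At scale \(T\), a strand will describe a progression of pairs of queens. The two queens of a pair share a column \(x\approx Tu\), where \(u\in I\), and the queen with mark \((b,\eps)\) stands in a row \(y\approx\eps Th(u)\).

We record the lines used by a strand through its \emph{claims}. A claim consists of an open interval, a residue modulo \(12\), and a weight. A strand makes seven claims: one column claim, and one row, one sum and one difference claim for each of its marks. They are defined as follows.
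\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llccc}
\toprule
 & & & \multicolumn{2}{c}{Weight}\\
Claim & Interval & Residue & slope \(-2\) & slope \(-1/2\)\\
\midrule
column & \(I\) & \(a\) & \(1\) & \(1/2\)\\
row & \(h(I)\) & \(b\) & \(1/2\) & \(1\)\\
sum & \(\{u+h(u):u\in I\}\) & \(\eps(a-b)\) & \(1\) & \(1\)\\
difference & \(\{|u-h(u)|:u\in I\}\) & \(-\sigma\eps(a+b)\) & \(1/3\) & \(1/3\)\\
\bottomrule
\end{tabular}
\end{center}

\begin{definition}
For a residue \(r\) modulo \(12\), put \(J_r=(0,3)\) if \(r\) is odd and \(J_r=(0,4)\) if \(r\) is even. A finite collection of strands is an \emph{exact scheme} if, for every \(r\),
\begin{itemize}
\item the interval of every claim with residue \(r\) is contained in \(J_r\);
\item for all but finitely many \(z\in J_r\), the claims with residue \(r\) whose intervals contain \(z\) have total weight \(1\).
\end{itemize}
\end{definition}

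This definition does not involve \(n\), so one scheme serves all boards.

\begin{theorem}\label{thm:scheme}
If an exact scheme exists, then \(\gp(Q_n)\le4n/7+O(1)\).
\end{theorem}

\begin{proof}
Implied constants depend only on the scheme. We may assume that \(n\) is large, and we put \(T=n/7\).

\smallskip
\emph{Step 1: refining the residues.}
Fix a residue \(r\), and let \(m=2\) if \(r\) is odd and \(m=3\) if \(r\) is even. Every claim with residue \(r\) has weight \(1\) or \(1/m\). Finitely many open intervals with a common point have infinitely many common points. So, among the claims with residue \(r\), one of weight \(1\) overlaps no other, and at most \(m\) of weight \(1/m\) contain any given point.

There are \(m\) classes modulo \(12m\) that reduce to \(r\). Go through the claims of weight \(1/m\) in increasing order of left endpoints, and give each one such a class, different from the classes of the earlier claims it overlaps. There are at most \(m-1\) of those, so this is possible. A claim of weight \(1\) keeps the class \(r\) modulo \(12\). Every claim now has a \emph{class}, whose modulus is \(12\) divided by its weight, and exactness gives the following.
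\begin{itemize}
\item[\((*)\)] For an integer \(w\) and a real number \(z\), at most one claim has \(w\) in its class and \(z\) in its interval. Exactly one does if \(z\) lies in \(J_{w\bmod12}\) and outside a fixed finite set.
\end{itemize}

\smallskip
\emph{Step 2: placing the queens.}
For \(j\in\Z/8\Z\), define linear forms \(f_j\) and signs \(\chi_j\) by
\[
f_0=x,\quad f_1=x+y,\quad f_2=y,\quad f_3=y-x,\quad f_{j+4}=-f_j,
\]
\[
\chi_0=\chi_1=1,\qquad \chi_{j+2}=-\chi_j.
\]
The quarter turn \(\rho(x,y)=(-y,x)\) satisfies \(f_{j+2}\circ\rho=f_j\).

Fix a strand and \(k\in\{0,1,2,3\}\). Let \(u_0\) be the left endpoint of \(I\). Put \((\alpha,\beta)=(12,24)\) if the slope is \(-2\), and \((\alpha,\beta)=(24,12)\) if it is \(-1/2\). We shall choose an odd integer \(x_0\), common to both marks, and an odd integer \(y_0\) for each mark. For \(i\in\Z\), the \(i\)-th queen with mark \((b,\eps)\) is
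\[
\rho^k(x_i,\eps y_i),\qquad x_i=x_0+\alpha i,\qquad y_i=y_0-\beta i.
\]
The two queens with the same index \(i\) share a row or a column, and they form a pair.

We attach a form \(f_j\) to each claim as in the table below. The last two columns show its value and its signed value at the \(i\)-th queen.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\toprule
Claim & \(j\) & \(f_j\) & \(\chi_jf_j\)\\
\midrule
column & \(2k\) & \(x_i\) & \((-1)^kx_i\)\\
row & \(2k+2\eps\) & \(y_i\) & \(-(-1)^ky_i\)\\
sum & \(2k+\eps\) & \(x_i+y_i\) & \(\eps(-1)^k(x_i+y_i)\)\\
difference, \(\sigma=1\) & \(2k-\eps\) & \(x_i-y_i\) & \(-\eps(-1)^k(x_i-y_i)\)\\
difference, \(\sigma=-1\) & \(2k+3\eps\) & \(y_i-x_i\) & \(\eps(-1)^k(x_i-y_i)\)\\
\bottomrule
\end{tabular}
\end{center}
If
\begin{equation}\label{eq:residues}
x_0\equiv(-1)^ka,\qquad y_0\equiv-(-1)^kb\pmod{12},
\end{equation}
then each signed value is congruent modulo \(12\) to the residue of its claim.

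We can arrange that each signed value even lies in the class of its claim. First choose \(x_0=Tu_0+O(1)\) so that this holds for the column claim at \(i=0\). For each mark, the row claim then prescribes \(y_0\) modulo \(12\) or \(24\), the sum claim prescribes it modulo \(12\), and the difference claim prescribes it modulo \(36\). All three conditions reduce modulo \(12\) to \eqref{eq:residues}. As \(\gcd(24,36)=12\), they have a common solution modulo \(72\), and we choose one with \(y_0=Th(u_0)+O(1)\).

When \(i\) increases by \(1\), the column, row, sum and difference values change by \(\alpha\), \(\beta\), \(12\) and \(36\), up to sign. These are precisely the moduli of the classes. Hence, as \(i\) runs through \(\Z\), each signed value runs once through the whole class of its claim.

We keep the \(i\)-th pair if, for each of the seven claims, \(f_j/T\) lies in the interval of the claim. For \(u=u_0+\alpha i/T\) we have
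\[
x_i=Tu+O(1),\qquad y_i=Th(u)+O(1).
\]
The affine functions \(u\), \(h(u)\) and \(u\pm h(u)\) are nonconstant. Therefore each of the seven conditions is equivalent to \(u\in I\) for all but \(O(1)\) indices \(i\). It follows that, for each claim, the kept queens occupy all but \(O(1)\) of the lines
\begin{equation}\label{eq:lines}
f_j=v,\qquad\text{with \(\chi_jv\) in its class and \(v/T\) in its interval.}
\end{equation}
We carry this out for every strand and all four values of \(k\).

\smallskip
\emph{Step 3: counting.}
As \(k\) varies, each row or column claim is attached exactly once to each even \(j\), and each sum or difference claim exactly once to each odd \(j\). At a kept queen, the four forms attached to her claims are positive, and the other four forms are their negatives. Thus a queen lies on a line \(f_j=v\) with \(v>0\) only if this line appears in \eqref{eq:lines} for one of her claims.

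For odd \(j\), property \((*)\), applied with \(w=\chi_jv\) and \(z=v/T\), determines this claim, and with it the strand and the mark. Then \(j\) determines \(k\), and \(v\) determines \(i\). So no two of our queens share a diagonal; in particular, they stand on distinct squares. Their values of \(x+y\) are distinct nonzero even integers in \((-4T,4T)\), so there are at most \(4T\) queens. All of them satisfy \(|x|,|y|<3T\).

Call a row or a column \emph{central} if its label is at most \(3T\) in absolute value, and a diagonal \emph{central} if its label is at most \(4T\) in absolute value. By \((*)\) and \eqref{eq:lines}, all but \(O(1)\) central lines are occupied.

\smallskip
\emph{Step 4: covering the board.}
Let the coordinates of the board run through the odd integers in \((-n,n]\); there are \(n\) of these. All our queens are on the board, and every central line has at least two squares on it. While some central line is empty, put a new pair of queens on it. This adds \(O(1)\) queens on previously free squares.

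A square in no central row or column has \(3T<|x|,|y|\le7T\), and hence \(\bigl||x|-|y|\bigr|<4T\). The left side equals \(|x+y|\) or \(|x-y|\), so the square lies on a central diagonal. We have obtained a paired dominating set of size at most \(4T+O(1)\).
\end{proof}

\section{An exact scheme with three segments}

Our scheme has three families of strands, \(A\), \(B\) and \(C\), which follow the segments
\[
h_A(u)=1-\frac u2\ \text{ on }(0,2),\qquad
h_B(u)=4-2u\ \text{ on }(1,2),\qquad
h_C(u)=3-\frac u2\ \text{ on }(0,2).
\]
Table~\ref{tab:scheme} lists the ten strands of \(A\) and \(B\), together with the resulting claims.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.35}
\setlength{\tabcolsep}{5pt}
\caption{The families \(A\) and \(B\). A mark \((b,\pm1)\) is written \(b^\pm\). Sum and difference claims are given by their interval and their two residues.}
\label{tab:scheme}
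\medskip
\begin{tabular}{ccccccllll}
\toprule
 & \(I\) & \(a\) & Marks & \(\sigma\) & \(h(I)\) & \multicolumn{2}{c}{Sums} & \multicolumn{2}{c}{Differences}\\
\midrule
\(A_1\) & \((0,\frac23)\) & \(3\) & \(1^+,11^+\) & \(-\) & \((\frac23,1)\) & \((1,\frac43)\) & \(2,4\) & \((0,1)\) & \(4,2\)\\
\(A_2\) & \((\frac23,2)\) & \(3\) & \(1^+,11^+\) & \(+\) & \((0,\frac23)\) & \((\frac43,2)\) & \(2,4\) & \((0,2)\) & \(8,10\)\\
\midrule
\(B_1\) & \((1,\frac43)\) & \(9\) & \(5^+,7^-\) & \(-\) & \((\frac43,2)\) & \((\frac83,3)\) & \(4,10\) & \((0,1)\) & \(2,8\)\\
\(B_2\) & \((1,\frac43)\) & \(11\) & \(5^-,11^-\) & \(-\) & \((\frac43,2)\) & \((\frac83,3)\) & \(6,0\) & \((0,1)\) & \(8,2\)\\
\(B_3\) & \((\frac43,\frac32)\) & \(9\) & \(5^+,7^-\) & \(+\) & \((1,\frac43)\) & \((\frac52,\frac83)\) & \(4,10\) & \((0,\frac12)\) & \(10,4\)\\
\(B_4\) & \((\frac43,\frac32)\) & \(1\) & \(1^+,7^+\) & \(+\) & \((1,\frac43)\) & \((\frac52,\frac83)\) & \(0,6\) & \((0,\frac12)\) & \(10,4\)\\
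\(B_5\) & \((\frac32,\frac53)\) & \(9\) & \(5^+,7^-\) & \(+\) & \((\frac23,1)\) & \((\frac73,\frac52)\) & \(4,10\) & \((\frac12,1)\) & \(10,4\)\\
\(B_6\) & \((\frac32,\frac53)\) & \(1\) & \(3^-,9^-\) & \(+\) & \((\frac23,1)\) & \((\frac73,\frac52)\) & \(2,8\) & \((\frac12,1)\) & \(4,10\)\\
\(B_7\) & \((\frac53,2)\) & \(9\) & \(5^+,7^+\) & \(+\) & \((0,\frac23)\) & \((2,\frac73)\) & \(4,2\) & \((1,2)\) & \(10,8\)\\
\(B_8\) & \((\frac53,2)\) & \(1\) & \(3^+,9^-\) & \(+\) & \((0,\frac23)\) & \((2,\frac73)\) & \(10,8\) & \((1,2)\) & \(8,10\)\\
\bottomrule
\end{tabular}
\end{table}

The family \(C\) has twelve strands, one for each interval \(I\) below and each of the three values of \(a\) listed under it:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
I & (0,\frac13) & (\frac13,1) & (1,\frac43) & (\frac43,2)\\
\hline
a & 5,7,9 & 5,7,9 & 1,3,5 & 3,7,11\\
e & 2 & 0 & 0 & 0
\end{array}
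\]
Both marks of such a strand have \(\eps=1\), and their residues are the two odd residues \(b\) modulo \(12\) with \(a+b\equiv e\pmod3\). All strands of \(C\) have \(\sigma=-1\).

\begin{theorem}\label{thm:exact}
These twenty-two strands form an exact scheme.
\end{theorem}

\begin{proof}
We first describe the claims of \(C\). The functions
\[
h_C(u)=3-\frac u2,\qquad u+h_C(u)=3+\frac u2,\qquad h_C(u)-u=3-\frac{3u}2
\]
map \((0,2)\) bijectively onto \((2,3)\), \((3,4)\) and \((0,3)\). In one strand, the two values of \(b\) differ by \(6\). So the row residues \(b\) are the two odd residues congruent to \(e-a\) modulo \(3\). Likewise, the sum residues \(a-b\) are the two even residues congruent to \(2a-e\), and the difference residues \(a+b\) are the two even residues congruent to \(e\).

On each of the four intervals, the three values of \(a\) are distinct modulo \(3\). Therefore, outside finitely many points,
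\begin{itemize}
\item the rows of \(C\) claim every odd residue once on \((2,3)\);
\item the sums of \(C\) claim every even residue once on \((3,4)\);
\item the differences of \(C\) claim each of \(0,6\) three times on \((0,\frac52)\), and each of \(2,8\) three times on \((\frac52,3)\).
\end{itemize}
In each instance the total weight is \(1\). All other odd claims have intervals inside \((0,2)\), and all other even claims have intervals inside \((0,3)\). This proves the containment condition, and it leaves six cases for the weights. In each of them, \(z\) is not an endpoint of the interval of any claim.

\smallskip
\emph{Case 1: odd residues, \(z\in(0,1)\).}
The rows of \(A\) claim \(1,11\) with weight \(1\). The claims of weight \(1/2\) are \(3\) from the columns of \(A\), then \(5,7,3,9\) from the rows of \(B_5,B_6\) or of \(B_7,B_8\), and \(5,7,9\) from the columns of \(C\). Each of \(3,5,7,9\) occurs twice.

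\smallskip
\emph{Case 2: odd residues, \(z\in(1,\frac43)\).}
The columns of \(B_1,B_2\) claim \(9,11\) with weight \(1\). The claims of weight \(1/2\) are \(3\) from the columns of \(A\), then \(5,7,1,7\) from the rows of \(B_3,B_4\), and \(1,3,5\) from the columns of \(C\). Each of \(1,3,5,7\) occurs twice.

\smallskip
\emph{Case 3: odd residues, \(z\in(\frac43,2)\).}
The columns of \(B\) claim \(9,1\) with weight \(1\). The claims of weight \(1/2\) are \(3\) from the columns of \(A\), then \(5,7,5,11\) from the rows of \(B_1,B_2\), and \(3,7,11\) from the columns of \(C\). Each of \(3,5,7,11\) occurs twice.

\smallskip
\emph{Case 4: even residues, \(z\in(0,1)\).}
The family \(C\) accounts for \(0,6\). The other claims are differences, of weight \(1/3\). They are \(4,2,8,10\) from \(A_1,A_2\), then \(2,2,8,8\) from \(B_1,B_2\), and \(4,4,10,10\) from \(B_3,B_4\) or from \(B_5,B_6\). Each of \(2,4,8,10\) occurs three times.

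\smallskip
\emph{Case 5: even residues, \(z\in(1,2)\).}
The family \(C\) accounts for \(0,6\), and the sums of \(A\) claim \(2,4\) with weight \(1\). Each of \(A_2,B_7,B_8\) claims \(8,10\) with weight \(1/3\).

\smallskip
\emph{Case 6: even residues, \(z\in(2,3)\).}
Apart from the differences of \(C\), only the sums of \(B\) occur, and they have weight \(1\). They claim \(2,4,8,10\) when \(z<\frac52\), and \(0,4,6,10\) when \(z>\frac52\). These are exactly the residues not claimed by \(C\).

\smallskip
In every case each residue receives total weight \(1\), so the scheme is exact.
\end{proof}

Theorems~\ref{thm:scheme} and~\ref{thm:exact} give \(\gp(Q_n)\le4n/7+O(1)\). With Proposition~\ref{prop:lower}, this proves Theorem~\ref{thm:main}.

\section{Discussion}

The identity \((x+y)^2+(x-y)^2=2(x^2+y^2)\), summed over the queens, is a familiar constraint on small dominating sets \cite{OW}. It also provides a check on our scheme. If \(p(z)\) is the proportion of doubly occupied lines among the rows and columns with label near \(\pm zT\), then the identity forces
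\[
\int_0^4z^2\,dz=2\int_0^3\bigl(1+p(z)\bigr)z^2\,dz,
\qquad\text{that is,}\qquad
\int_0^3p(z)z^2\,dz=\frac53.
\]
In our scheme, \(p\) equals \(1/3\) on \((0,1)\), \(2/3\) on \((1,2)\) and \(0\) on \((2,3)\), which gives \(1/9+14/9=5/3\). The freedom to choose where the shared lines lie is what lets the construction satisfy this constraint.

We have not tried to optimize the constant \(K\). All losses occur near the ends of the strands, and it would be interesting to know whether \(\gt(Q_n)=\lceil4(n-1)/7\rceil\) for infinitely many \(n\).

Finally, Proposition~\ref{prop:lower} says that a dominating set with at most \(\kappa\) components has at least \((2n-\kappa-2)/3\) queens. Up to an additive constant, this is attained for \(\kappa=1\) by \cite{VV}, and for \(\kappa=2n/7+O(1)\) by our construction. We do not know the full range of \(\kappa\) in which it is attained.

\end{document}
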